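\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\QF}{\mathrm{QF}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Generic uniqueness of least area surfaces]{On Generic Uniqueness of Least Area Surfaces for Hitchin and Quasi-Fuchsian Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labourie's conjecture, that a Hitchin representation has a unique equivariant minimal surface, is known to fail in rank at least three, even among surfaces of least area. The least area surface is proved here to be unique outside a closed subanalytic set of positive codimension, for every split semisimple group and every genus $g\ge 2$. The same is proved for quasi-Fuchsian $3$-manifolds. In both cases, for almost every representation, different immersed minimal surfaces have different areas.
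\end{abstract}

\maketitle

\section{Introduction.}

Let $S$ be a closed oriented surface of genus $g\ge 2$, with fundamental group $\Gamma$ and Teichm\"uller space $\T$. For $X\in\T$ and a representation $\rho$ of $\Gamma$ in a semisimple Lie group $G$, put
$$E(X,\rho)=\inf_f\ \frac12\int_X|df|^2,$$
where $f$ ranges over the $\rho$-equivariant maps from $\widetilde S$ to the symmetric space of $G$. Two spaces of conjugacy classes of representations will be considered. The first is the Hitchin component $\Hit(G)$ of a split real semisimple group of adjoint type \cite{H92}. It consists of the deformations of the Fuchsian representations $\Gamma\to\PSL_2(\R)\to G$, the second arrow being the principal embedding. The other is the space $\QF$ of quasi-Fuchsian representations in $\PSL_2(\C)$.

In both cases the infimum is attained by a unique harmonic map \cite{C}, \cite{D}. A point $X$ is critical for $E(\cdot,\rho)$ exactly when this map is a conformal, possibly branched, minimal immersion, and then $E(X,\rho)$ is its area. We identify equivariant minimal surfaces with these critical points. The function $E(\cdot,\rho)$ is proper \cite{L08}, \cite{SU}, \cite{SY}. Its minimum points are the \emph{least area surfaces} of $\rho$; they minimize area among all equivariant maps.

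When $G$ has rank at most two, each Hitchin representation has exactly one minimal surface. This is due to Schoen \cite{S} for $\PSL_2(\R)^2$, to Labourie and Loftin for $\PSL_3(\R)$, and to Labourie in the remaining cases, cf. \cite{L17}. Labourie conjectured that uniqueness holds in every rank, and that the minimum of the energy is nondegenerate \cite{L08}. The interest of the conjecture is that the minimal surfaces of all Hitchin representations together form a holomorphic vector bundle $\mathcal E\to\T$, with fiber $\bigoplus_{k=3}^nH^0(X,K^k)$ if $G=\PSL_n(\R)$. It would therefore give $\Hit(G)$ a canonical complex structure and a canonical projection to $\T$. For a quasi-Fuchsian manifold, Uhlenbeck \cite{U} proved uniqueness when there is a minimal surface with principal curvatures in $(-1,1)$.

Uniqueness does not hold in general. Markovi\'c \cite{M} found counterexamples for $\PSL_2(\R)^3$. Sagman and Smillie \cite{SS} then disproved the conjecture whenever $G$ has rank at least $3$ and $g\ge3$, and showed that some Hitchin representations even have two least area surfaces. Quasi-Fuchsian manifolds may contain many minimal surfaces homotopic to $S$, cf. \cite{A83}, \cite{HW}. These examples leave open whether the least area surface is unique for most representations. We show that it is.

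\begin{theorem}\label{t1}
Let $G$ be a split real semisimple group of adjoint type. Let $\U$ be the set of $\rho\in\Hit(G)$ for which $E(\cdot,\rho)$ has exactly one minimum point, and this point is nondegenerate. Then $\U$ is open and dense, and its complement is a subanalytic set of codimension at least one. Moreover, for almost every $\rho\in\Hit(G)$, no two equivariant minimal surfaces have the same area.
\end{theorem}

Consequently the canonical complex structure and projection predicted by the conjecture exist on $\U$, cf. Corollary \ref{c}. In the range of \cite{SS}, the complement of $\U$ is not empty, and an open set of representations has more than one minimal surface. So neither the genericity nor the restriction to least area can be removed from the uniqueness statement. Persistence of critical points and the Morse property of the energy are the subject of the recent preprint \cite{DDKP}. The nondegeneracy in Theorem \ref{t1} comes from Sard's theorem, and no novelty is claimed for it.

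The second result concerns hyperbolic $3$-manifolds. It requires no bound on principal curvatures.

\begin{theorem}\label{t2}
Outside a closed subanalytic subset of $\QF$ of codimension at least one, the manifold $\mathbb H^3/\rho(\Gamma)$ contains a unique least area surface in the homotopy class of $S$. Moreover, for almost every $\rho\in\QF$, no two immersed minimal surfaces in this class, stable or not, have the same area.
\end{theorem}

The plan of the proofs is taken from Anderson's theorem that a generic conformal class has a unique Yamabe metric \cite{A05}. If two minimizers persist over an open set of parameters, then the derivative of the minimum value can be computed from either one. Their first variations must then agree, and it remains to show that this forces the minimizers to coincide. In \cite{A05} the first variation is a tensor field, and the last step is a rigidity statement for an overdetermined equation. Here the parameter space has finite dimension, and no perturbation can be localized near one of the surfaces. The first variation is only a cohomology class, and the last step is not formal. Indeed the analogous theorem fails for $\PSL_2(\R)$ outside the Fuchsian components, where one can move the branch point of a branched hyperbolic structure without changing its holonomy, cf. \cite{Tan}.

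For Hitchin representations, we continue the equality of first variations analytically to the Fuchsian locus, where it is impossible. For quasi-Fuchsian representations, we regard the first variation as a Hamiltonian vector field, and recover the conformal structure of the surface from its trajectory at large imaginary time.

\section{Proofs of the Results.}

Let $\X$ be $\Hit(G)$ or $\QF$. It is a real analytic manifold. Its elements are reductive, have trivial centralizer, and are Anosov; in particular their orbit maps are quasi-isometric embeddings, with constants locally uniform in $\rho$, cf. \cite{L06}, \cite{GW}. By a theorem of Slegers \cite{Sl}, the equivariant harmonic map depends real analytically, in each $C^{k,\alpha}$ norm on a fundamental domain, on the domain metric and on the representation. Hence $E$ is real analytic on $\T\times\X$.

Write $\partial_XE$ and $\partial_\rho E$ for the partial differentials of $E$. Under the usual identification $T_X^*\T=H^0(X,K^2)$, the covector $\partial_XE$ is a fixed non-zero multiple of the Hopf differential of the harmonic map, cf. \cite{SU}, \cite{SY}. The set of all minimal surfaces is the analytic set
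$$\M=\{(X,\rho)\in\T\times\X:\ \partial_XE(X,\rho)=0\}.$$
We need properness in a locally uniform form. This is known, cf. \cite{SS}, and the proof is short.

\begin{lemma}\label{proper}
For $B\subset\X$ compact and $R>0$, the set $\{(X,\rho):\rho\in B,\ E(X,\rho)\le R\}$ is compact.
\end{lemma}

\begin{proof}
Let $\gamma$ be an essential simple closed curve, $\ell_\rho(\gamma)$ the translation length of $\rho(\gamma)$, and $\Ext_X(\gamma)$ its extremal length. By the Cauchy--Schwarz inequality, an equivariant map has energy at least $\frac12m\,\ell_\rho(\gamma)^2$ on an annulus of modulus $m$ with core $\gamma$. Thus $\ell_\rho(\gamma)^2\le 2R\Ext_X(\gamma)$ on the set in question.

Fix $X_0\in\T$. On simple curves, $\Ext_{X_0}$ is comparable to the square of hyperbolic length. The uniform quasi-isometry constants therefore give $c>0$ with $\ell_\rho(\gamma)^2\ge c\Ext_{X_0}(\gamma)$ for all $\gamma$ and all $\rho\in B$. By Kerckhoff's formula for the Teichm\"uller distance \cite{K},
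$$e^{2d(X,X_0)}=\sup_\gamma\frac{\Ext_{X_0}(\gamma)}{\Ext_X(\gamma)}\le\frac{2R}{c}.$$
The set is closed, and closed Teichm\"uller balls are compact.
\end{proof}

A \emph{branch} is an analytic map $\sigma:V\to\T$, defined on a non-empty open set $V\subset\X$, whose graph lies in $\M$. Its area function is $A_\sigma(\rho)=E(\sigma(\rho),\rho)$. Since $\partial_XE$ vanishes on $\M$,
\begin{equation}\label{first}
dA_\sigma(\rho)=\partial_\rho E(\sigma(\rho),\rho).
\end{equation}
This is the counterpart of the formula for the derivative of the Yamabe constant in \cite{A05}. Both theorems reduce to showing that a branch can be recognized from its area function.

\begin{proposition}\label{reduce}
Let $\M'$ be an open subset of $\M$ containing all least area surfaces. Suppose that any two branches with graphs in $\M'$, with the same domain and the same area function, agree at some point. Then:

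{\rm (i)} For almost every $\rho$, distinct points of $\M'$ over $\rho$ have distinct energies.

{\rm (ii)} The set $\mathcal N$ of $\rho$ with more than one least area surface is subanalytic, and its closure is subanalytic of codimension at least one.
\end{proposition}

\begin{proof}
Consider the triples $(X_1,X_2,\rho)$ such that
$$X_1\ne X_2,\qquad (X_1,\rho),(X_2,\rho)\in\M',\qquad E(X_1,\rho)=E(X_2,\rho).$$
They form an open subset of an analytic set, hence a countable union of analytic submanifolds. Suppose the projection of one of these submanifolds to $\X$ were a submersion at some point. An analytic local section would then give two branches with the same area function which agree nowhere. So all points are critical for these projections, and (i) follows from Sard's theorem.

Let $B$ be a closed ball in an analytic chart of $\X$. The least area is bounded on $B$, so by Lemma \ref{proper} all least area surfaces over $B$ lie in a compact semianalytic set $B'\subset\T$. A point $\rho\in B$ belongs to $\mathcal N$ exactly when there are $X_1\neq X_2$ in $B'$ with $E(X_i,\rho)\le E(X,\rho)$ for $i=1,2$ and all $X\in B'$. The class of subanalytic sets is closed under finite intersections, complements and proper projections \cite{BM}, so $\mathcal N$ is subanalytic. It has measure zero by (i), and thus has positive codimension. The closure of a subanalytic set is subanalytic of the same dimension \cite{BM}, which proves (ii).
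\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{t1}.}

Let $\X=\Hit(G)$. For each fixed $X$, Hitchin's parametrization \cite{H92} is a diffeomorphism of $\X$ with a vector space $\bigoplus_iH^0(X,K^{d_i})$. In these coordinates the Hopf differential is a surjective linear map to $H^0(X,K^2)$. Hence, for every $X$,
\begin{equation}\label{sub}
\rho\mapsto\partial_XE(X,\rho)\ \text{ is a submersion, with non-empty connected zero set.}
\end{equation}
It follows that $\M$ is an analytic manifold with $\dim\M=\dim\X$, and that $\M\to\T$ is a surjective submersion with connected fibers. In particular $\M$ is connected.

As is usual for a generating family, record the first variation and the value of $E$ in one map,
$$\Lambda:\M\to T^*\X\times\R,\qquad \Lambda(X,\rho)=\bigl(\rho,\ \partial_\rho E(X,\rho),\ E(X,\rho)\bigr).$$
This map is analytic, and it is proper by Lemma \ref{proper}. It is also an immersion. Indeed, a vector in the kernel of $d\Lambda$ has the form $(\dot X,0)$, and the mixed second derivative $\partial_X\partial_\rho E(\dot X,\dot\rho)$ vanishes for every $\dot\rho$. By \eqref{sub}, the covectors $\partial_X\partial_\rho E(\cdot,\dot\rho)$ fill $T_X^*\T$, so $\dot X=0$.

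Call two distinct points $m,m'\in\M$ \emph{twins} if $\Lambda(m)=\Lambda(m')$ and they have neighborhoods which $\Lambda$ embeds onto the same submanifold. Suppose $\sigma_1,\sigma_2$ are branches over $V$ with the same area function $A$. Their graphs are open in $\M$, since the dimensions agree. By \eqref{first}, $\Lambda$ embeds both graphs onto
$$\{(\rho,dA(\rho),A(\rho)):\rho\in V\}.$$
So if $\sigma_1(\rho)\ne\sigma_2(\rho)$, the corresponding points of $\M$ are twins. The hypothesis of Proposition \ref{reduce}, with $\M'=\M$, is therefore a consequence of the next lemma.

\begin{lemma}\label{twins}
No point of $\M$ has a twin.
\end{lemma}

\begin{proof}
The set $W$ of points which have a twin is open by definition. To see that it is closed, let $m_k\to m$, and let $m_k'$ be a twin of $m_k$. Since $\Lambda$ is proper, we may assume $m_k'\to m'$, and then $\Lambda(m')=\Lambda(m)$. An immersion is locally injective and $m_k\neq m_k'$, so $m'\ne m$.

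Choose an open neighborhood $Y$ of $\Lambda(m)$, and disjoint connected open neighborhoods $O$ of $m$ and $O'$ of $m'$, which $\Lambda$ embeds as closed analytic submanifolds of $Y$. For large $k$ we have $m_k\in O$ and $m_k'\in O'$, so $\Lambda(O)$ and $\Lambda(O')$ share a non-empty open piece. Two connected closed analytic submanifolds with this property are equal, by the identity theorem. Thus $m$ and $m'$ are twins, and $W$ is closed.

As $\M$ is connected, it suffices to find one point outside $W$. Let $\rho$ be the Fuchsian representation associated with $X_0\in\T$. It preserves a totally geodesic hyperbolic plane. By uniqueness, the $\rho$-equivariant harmonic map from any $X$ takes values in this plane, and is the lift of the harmonic map $X\to X_0$ compatible with the markings. This map is conformal only if $X=X_0$ in $\T$. So $(X_0,\rho)$ is the only point of $\M$ over $\rho$, and it has no twin.
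\end{proof}

Proposition \ref{reduce} now gives the last assertion of the theorem, and shows that $\mathcal N$ is subanalytic of measure zero. Let $\pi:\M\to\X$ be the projection. The kernel of $d\pi$ at $(X,\rho)$ is the null space of the Hessian of $E(\cdot,\rho)$ at $X$. Hence the representations with a degenerate minimum point are critical values of $\pi$, and form a set $\mathcal D$ of measure zero. This set is subanalytic, by the argument given for $\mathcal N$. So $\X\setminus\U=\mathcal N\cup\mathcal D$ is subanalytic of positive codimension.

Finally, let $\rho_k\to\rho\in\U$. By Lemma \ref{proper}, all minimum points of $E(\cdot,\rho_k)$ converge to the minimum point $X$ of $E(\cdot,\rho)$. By the implicit function theorem, for large $k$ the function $E(\cdot,\rho_k)$ has only one critical point near $X$, and it is nondegenerate. Thus $\U$ is open. \qed

\begin{corollary}\label{c}
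The map sending a representation to its least area surface is a diffeomorphism of $\U$ onto an open subset of $\mathcal E$, equivariant under the mapping class group. Thus $\U$ has a canonical invariant complex structure, and a canonical equivariant holomorphic submersion to $\T$.
\end{corollary}

\begin{proof}
By the last paragraph, this map is a smooth section of $\pi$ over $\U$, and so is an open embedding in $\M$. It is equivariant because $E$ is invariant. Hitchin's coordinates identify $\M$ equivariantly with $\mathcal E$, cf. \cite{L08}.
\end{proof}

We can also justify the remark on sharpness made in the Introduction. In rank at least $3$ and genus at least $3$, the examples of \cite{SS} are points of $\M$ where the Hessian has a negative eigenvalue. This is an open condition. The regular points of $\pi$ are dense in $\M$, because $\pi$ is analytic, $\M$ is connected, and there are regular points over $\U$. Hence an open set of representations has an unstable minimal surface in addition to one of least area.

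\medskip

From now on $\X=\QF$. The argument above does not apply, since \eqref{sub} is not available. Let $\M'\subset\M$ be the open set of immersed minimal surfaces. It contains all least area surfaces, by the theorems of Osserman and Gulliver on branch points, cf. \cite{SY}, \cite{U}. All branches below have their graphs in $\M'$.

Let $(X,\rho)\in\M'$. In a holomorphic coordinate, write the induced metric as $e^{2v}|dz|^2$. The second fundamental form is $\re Q$, where $Q=q\,dz^2$ is holomorphic, and the Gauss equation is $4v_{z\bar z}=e^{2v}+|q|^2e^{-2v}$. Put
$$a=\tfrac12(\partial v-\bar\partial v),\qquad \eta=\tfrac12e^v\,dz,\qquad\beta=\tfrac12qe^{-v}\,dz.$$
Globally, $2a$ is the Levi-Civita connection on the Hermitian line bundle $L=TS$, while $\eta$ and $\beta$ are $1$-forms with values in $L$ and $L^{-1}$. They satisfy
$$d\eta+2a\wedge\eta=0,\qquad d\beta-2a\wedge\beta=0,\qquad \eta\wedge\beta=0,\qquad da+\eta\wedge\bar\eta+\beta\wedge\bar\beta=0.$$
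Hence for every $\zeta\in\C^*$ the $\PSL_2(\C)$-connection
\begin{equation}\label{family}
\nabla^\zeta=d+\begin{pmatrix}a&\zeta\eta-\bar\beta\\ \zeta^{-1}\bar\eta+\beta&-a\end{pmatrix}=D+\zeta\phi+\zeta^{-1}\phi^*,\qquad \phi=\begin{pmatrix}0&\eta\\0&0\end{pmatrix},
\end{equation}
is flat. Here $D$ is unitary. Let $\rho_\zeta$ be the holonomy of $\nabla^\zeta$. For $\zeta=1$ the matrix in \eqref{family} is the Maurer--Cartan form of the adapted frame of the surface, so $\rho_1=\rho$. For $|\zeta|=1$, $\rho_\zeta$ is the holonomy of the associated minimal immersion, which has the same metric and has second fundamental form $\re(\zeta Q)$. For each $\gamma\in\Gamma$, the function $\tr^2\rho_\zeta(\gamma)$ is holomorphic on $\C^*$.

The space $\QF$ carries the complex symplectic form of Atiyah, Bott and Goldman \cite{G}. On variations of a flat connection it is given by
$$\Omega(\delta_1,\delta_2)=\int_S\tr(\delta_1\nabla\wedge\delta_2\nabla).$$
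Its real and imaginary parts are both nondegenerate, and do not depend on a conformal structure. We use the imaginary part first. The identity \eqref{imag} below is known, cf. \cite{Lo}.

\begin{lemma}\label{simple}
Along a branch $\sigma:V\to\T$, the differential $Q$ is non-zero with only simple zeros for an open dense set of $\rho\in V$.
\end{lemma}

\begin{proof}
Such differentials are open and dense in $T^*\T$. It suffices to show that the map $\kappa:V\to T^*\T$, $\kappa(\rho)=(\sigma(\rho),Q)$, is a local diffeomorphism. Working locally in $V$, identify the Hermitian line bundles $L$ with a fixed one, smoothly in $\rho$. Define a complex $1$-form on $V$ by
$$\vartheta(\delta)=\int_S\beta\wedge\delta\eta.$$
The form $\eta$ has type $(1,0)$ for every $\rho$. So the $(0,1)$-part of $\delta\eta$ is $\frac12e^v\mu\,d\bar z$, where $\mu$ is a Beltrami coefficient representing $d\sigma(\delta)$. Thus $\vartheta(\delta)=\frac14\int q\mu\,dz\wedge d\bar z$, and $\vartheta$ is the pullback by $\kappa$ of a constant multiple of the Liouville form.

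Now insert \eqref{family}, with $\zeta=1$, in the formula for $\Omega$. The terms pairing $a$ with $a$, $\eta$ with $\bar\eta$, and $\beta$ with $\bar\beta$ give real contributions. The others give
\begin{equation}\label{imag}
\im\Omega(\delta_1,\delta_2)=2\im\int_S(\delta_1\eta\wedge\delta_2\beta+\delta_1\beta\wedge\delta_2\eta)=2\im d\vartheta(\delta_1,\delta_2).
\end{equation}
So the nondegenerate form $\im\Omega$ is a pullback by $\kappa$, and $d\kappa$ is injective. Both $V$ and $T^*\T$ have real dimension $12g-12$.
\end{proof}

The real part of $\Omega$ is related to the energy by Hitchin's moment map formula \cite{H87}. Fix $X$. For any $\rho$, the harmonic map splits the flat connection as $D+\Psi$, with $D$ unitary and $\Psi=\phi+\phi^*$ Hermitian, and $E(X,\rho)=\int\tr(\Psi\wedge*\Psi)$. The curve $s\mapsto D+e^{is}\phi+e^{-is}\phi^*$ has initial velocity $R=i\phi-i\phi^*=-*\Psi$. For any variation $\delta$ of $\rho$ with $X$ fixed, $\tr(*\Psi\wedge\delta D)$ is imaginary, and therefore
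\begin{equation}\label{moment}
\re\Omega(R,\delta)=\int_S\tr(\delta\Psi\wedge*\Psi)=\tfrac12\,\partial_\rho E(X,\rho)(\delta).
\end{equation}
On the moduli space of minimal germs, the corresponding role of the area goes back to Donaldson \cite{D03}. We need it on a branch, with no nondegeneracy assumption.

\begin{lemma}\label{flow}
Let $\sigma:V\to\T$ be a branch, and define a vector field $H$ on $V$ by $\re\Omega(H,\cdot)=\frac12dA_\sigma$. For $\rho\in V$, let $\rho_\zeta$ be the family of holonomies determined by $(\sigma(\rho),\rho)$. Then, for small real $s$, the curve $s\mapsto\rho_{e^{is}}$ is an integral curve of $H$.
\end{lemma}

\begin{proof}
Put $P(\rho,s)=\rho_{e^{is}}$. Since $\QF$ is open in the character variety, $P$ is a smooth map to $V$ on a neighborhood of $V\times\{0\}$, with $P(\rho,0)=\rho$. Associated immersions are minimal and isometric to one another. Thus $(\sigma(\rho),P(\rho,s))\in\M$, and
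$$\alpha(\rho,s):=E(\sigma(\rho),P(\rho,s))=A_\sigma(\rho).$$
Let $\xi(\rho,s)=\partial_\rho E(\sigma(\rho),P(\rho,s))$, which is a covector at $P(\rho,s)$. Since $\partial_XE=0$ on $\M$,
\begin{equation}\label{alpha}
d\alpha=\xi\circ dP.
\end{equation}
Near any point of $V\times\{0\}$, the pair $(P,s)$ is a system of coordinates, and \eqref{alpha} says that $\alpha$ is independent of $s$ in these coordinates. Evaluating at $s=0$ gives $\alpha=A_\sigma\circ P$. As $dP$ is onto, comparison with \eqref{alpha} shows that $\xi(\rho,s)=dA_\sigma(P(\rho,s))$. On the other hand, \eqref{moment} with $X=\sigma(\rho)$ gives $\re\Omega(\partial_sP,\cdot)=\frac12\xi$. Hence $\partial_sP=H\circ P$.
\end{proof}

It remains to read off the surface from the family $\rho_\zeta$. Let $F_\theta$ be the measured foliation $|\re(e^{i\theta}\sqrt Q)|$, and let $i(\gamma,F_\theta)$ be the infimum of its transverse measure over the free homotopy class of $\gamma$. The following is a WKB estimate of the kind used in \cite{GMN}. For the passage to $\zeta^{1/2}$ when $\phi$ is nilpotent, compare \cite{Sc}.

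\begin{lemma}\label{wkb}
Suppose $Q$ is non-zero with only simple zeros. For all but countably many $\theta$, and all non-trivial $\gamma\in\Gamma$,
\begin{equation}\label{growth}
\lim_{r\to\infty}\frac1r\log\bigl|\tr^2\rho_{r^2e^{2i\theta}}(\gamma)\bigr|=i(\gamma,F_\theta).
\end{equation}
\end{lemma}

\begin{proof}
Exclude the countably many $\theta$ for which $F_\theta$ has a saddle connection or a closed leaf. We first represent $\gamma$ by a smooth loop which avoids the zeros of $Q$ and is transverse to $F_\theta$.

Take a geodesic representative for the flat metric $|Q|$. Each of its segments is transverse to $F_\theta$, by the choice of $\theta$. At a simple zero, three singular leaves bound three sectors of angle $\pi$. A geodesic through the zero makes an angle at least $\pi$ on each side, so it enters and leaves through the interiors of two different sectors. These two sectors share a singular leaf. Together with that leaf, they are mapped by $w=\int e^{i\theta}\sqrt Q$ onto a disc slit along a vertical radius, in which the geodesic is a graph over the real axis. Perturb it to a smooth graph which crosses the imaginary axis on the side opposite the slit. Doing this at each passage through a zero gives the required loop $c$.

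A transverse loop minimizes the transverse measure in its class \cite{FLP}. Along $c$, choose the sign of $\sqrt Q$ so that $\lambda=\frac12e^{i\theta}\sqrt Q(\dot c)$ has positive real part. Then $\lambda$ is smooth and periodic, and
$$2\int\re\lambda\,dt=i(\gamma,F_\theta).$$

Put $\tau=re^{i\theta}$ and $\zeta=\tau^2$. Conjugation by a constant diagonal matrix changes the matrix in \eqref{family} to
$$\tau\begin{pmatrix}0&\eta\\ \beta&0\end{pmatrix}+\begin{pmatrix}a&-\tau^{-1}\bar\beta\\ \tau^{-1}\bar\eta&-a\end{pmatrix}.$$
Since $4\eta\beta=Q$, the first term, evaluated on $\dot c$, has the distinct eigenvalues $\pm r\lambda$. Choose a periodic eigenframe along $c$, independent of $r$. In this frame, parallel transport is given by
$$\dot y_1=-r\lambda y_1+O(|y|),\qquad \dot y_2=r\lambda y_2+O(|y|),$$
with errors uniform for $r\ge1$. Every non-zero solution satisfies $\frac d{dt}\log|y|\le r\re\lambda+O(1)$. When $|y_1|=|y_2|$ we have $\frac d{dt}\log|y_2/y_1|=2r\re\lambda+O(1)$, which is positive for large $r$. So the cone $|y_1|\le|y_2|$ is forward invariant, and within it $\frac d{dt}\log|y_2|=r\re\lambda+O(1)$.

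Apply these upper and lower bounds to the iterates of $c$. They show that the logarithm of the spectral radius of the monodromy is $r\int\re\lambda\,dt+O(1)$. The two eigenvalues of the monodromy are reciprocal, so \eqref{growth} follows.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.}

We verify the hypothesis of Proposition \ref{reduce}. Let $\sigma_1,\sigma_2$ be branches over $V$ with the same area function. By Lemma \ref{simple}, there is $\rho\in V$ at which both differentials $Q_1,Q_2$ are non-zero with only simple zeros. Let $\rho^1_\zeta,\rho^2_\zeta$ be the corresponding families of holonomies.

Since $dA_{\sigma_1}=dA_{\sigma_2}$, the two branches define the same vector field $H$. By Lemma \ref{flow} and uniqueness of integral curves, $\rho^1_\zeta$ and $\rho^2_\zeta$ are conjugate for $\zeta$ in an arc of the unit circle. By the identity theorem,
$$\tr^2\rho_\zeta^1(\gamma)=\tr^2\rho_\zeta^2(\gamma)\qquad\text{for all }\zeta\in\C^*,\ \gamma\in\Gamma.$$
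Choose $\theta$ so that Lemma \ref{wkb} applies to both surfaces, at both $\theta$ and $\theta+\pi/2$. Then the vertical foliations of $e^{2i\theta}Q_1$ and $e^{2i\theta}Q_2$ have the same intersection number with every curve, and so do their horizontal foliations. By a theorem of Gardiner and Masur \cite{GM}, a marked Riemann surface with a non-zero holomorphic quadratic differential is determined by these two classes of measured foliations. Hence $\sigma_1(\rho)=\sigma_2(\rho)$.

The two assertions of the theorem are now parts (ii) and (i) of Proposition \ref{reduce}. \qed

\medskip

We do not know whether the least area surface is generically unique among the Anosov representations of $\Gamma$ in an arbitrary semisimple group. The main obstacle is to find a substitute for Lemma \ref{twins} or Lemma \ref{wkb} in that generality.


\end{document}
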